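\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathscr{T}}
\usepackage{mathrsfs}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Qp}{\mathbb{Q}_{\ge 0}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\bang}[1]{{!}_{#1}}
\newcommand{\prog}[1]{\mathtt{#1}}
\newcommand{\lolli}{\multimap}
\newcommand{\smu}{\mathbin{\bullet}}
\newcommand{\Dil}{\mathrm{Dil}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\err}{\mathsf{err}}
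\newcommand{\app}{\mathrm{app}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wk}{\sqsubseteq}
\newcommand{\ob}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Standard Completeness of the $\V$-Equational System\\ for Graded $\lambda$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlqvist and Neves gave a system of quantale-labelled equations for graded
$\lambda$-calculus and proved it complete for a class of enriched categories.
Their theorem does not say whether an underivable bound can be refuted in the
intended semantics, where types are metric spaces, function types contain all
non-expansive maps, and grades dilate distances.

We prove that it can, in a quantitative analogue of Friedman's completeness
theorem. For a theory whose axioms have only first-order variables, a single such
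model satisfies exactly the derivable equations at hereditary Harrop types of all
orders. Mixing linear and graded variables may require one further, explicit family
of isomorphisms. The result holds over every integral commutative quantale with a
semimodule action of the grades. We also remove the continuity, integrality and
join-preservation hypotheses from the original theorem. Finally, we show that the
restriction on axioms cannot be dropped, whatever the proof system: with function
variables in the axioms, validity in metric spaces is not definable in second-order
arithmetic.
\end{abstract}

\noindent\textbf{Keywords:} $\lambda$-calculus, graded modal type, quantitative
equational theory, full type hierarchy, logical relation.

\section{Introduction}

This paper asks whether quantitative equational reasoning captures the distances
that higher-order programs have in metric spaces. The reasoning in question uses
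$\V$-equations $v=_q w$, whose labels come from a quantale $\V$. For the metric
quantale such an equation says that $v$ and $w$ are at most $q$ apart. Dahlqvist and
Neves~\cite{DN23} introduced a $\V$-equational system for a $\lambda$-calculus with
graded modal types $\bang r A$. They proved that, for continuous integral $\V$, an
equation is derivable precisely when it holds in all enriched autonomous categories
with a Lipschitz exponential comonad that satisfy the axioms. The model that refutes
an underivable equation is a category of terms.

Their theory of wait calls shows why one would like more. It has a ground type $X$
and operations $\prog{wait}_n:X\to X$ that add $n$ seconds of latency. For a variable
$F:\bang2(X\lolli X)\lolli X$ the system derives
\[
F\,\bang2(\lambda x.\,\prog{wait}_1(x))\;=_2\;F\,\bang2(\lambda x.\,\prog{wait}_2(x)).
\]
Suppose that some other bound on programs involving $F$ is not derivable. We would
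like to conclude that it is false: that there are a metric space of timed values and
a non-expansive functional $F$ that violate it. Completeness for abstract categories
does not give this, since metric spaces might satisfy laws that the system misses.

For the simply typed calculus and sets, the corresponding question was settled by
Friedman~\cite{Friedman}. His proof extends partial functions arbitrarily to total
ones, and this step fails for non-expansive maps. We avoid it by using the fact that
grades record usage \emph{exactly}. Terms that use a variable by different amounts
can be placed infinitely far apart. Whether a semantic function can be read back as a
term then becomes invariant under finite perturbations, and reading back becomes a
total non-expansive map.

\medskip\noindent\textbf{Contributions and outline.}
\S\ref{sec:calc} recalls the calculus and defines its \emph{standard models}, which
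consist of generalised metric spaces and dilations. \S\ref{sec:compl} strengthens
the completeness theorem of~\cite{DN23} in two ways. First, with an unrestricted join
rule it holds over every commutative quantale (Theorem~\ref{thm:general}); this is a
short adaptation of the original argument. Second, for first-order theories and
hereditary Harrop types, the class of all models can be replaced by \emph{one standard
model} (Theorem~\ref{thm:main}). This is our main result. With rational grades, and
two added families of isomorphisms, it covers all types free of tensors, units and
grade $0$. \S\ref{sec:constr} proves it by turning an arbitrary model into a standard
one that distinguishes at least as much. \S\ref{sec:limits} gives counterexamples
outside these hypotheses. It also proves that no effective system, even an infinitary
one, is complete for the standard models of all finite theories
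(Theorem~\ref{thm:nogo}). \S\ref{sec:appl} treats timed and probabilistic
computation, and shows that the concrete model of wait calls in~\cite{DN23} is
complete for a suitable choice of its parameter.

\medskip\noindent\textbf{Related work.}
The system of~\cite{DN23} extends the linear one of~\cite{DN22}. Neves and
Salgado~\cite{NS26} add additive disjunction to the linear system. They prove
categorical completeness under continuity assumptions, and give gluing and presheaf
models. Dal Lago, Hoshino and Pistone~\cite{DHP23} compare several program metrics for
a language over the reals, and bound the denotational metric by the equational one.
Our main theorem gives equality when the ground spaces may be chosen. Dal Lago et
al.~\cite{DHLP22} prove completeness for Cartesian quantitative $\lambda$-theories by
means of term models. Dilations are the semantics of sensitivity
types~\cite{RP10,Katsumata}, and infinitary rules on labels go back
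to~\cite{MPP16}. We know of no earlier completeness theorem for the full hierarchy of
non-expansive maps.

Without metrics or grades, Simpson~\cite{Simpson} extends Friedman's theorem to other
categories. Kaminski~\cite{Kaminski} proves completeness for first-order axioms and
shows that higher-order axioms can encode higher-order logic. Our
Theorem~\ref{thm:nogo} transports this phenomenon, which goes back to the
incompleteness of standard semantics~\cite{Henkin}, to metric spaces. Our proofs also
borrow reflection and reification from Berger and Schwichtenberg~\cite{BS91},
resource-indexed logical relations from Hasegawa~\cite{Hasegawa}, and the shape of
the type grammar from Hodas and Miller~\cite{HM94}.

\section{The graded $\lambda$-calculus and its standard interpretation}\label{sec:calc}

\subsection{The calculus}

We use the calculus of~\cite[\S2]{DN23} unchanged. Fix a semiring $R$ of grades and a
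set of ground types $X,Y,\dots$. Types are given by
\[
A::=X\mid I\mid A\otimes A\mid A\lolli A\mid \bang rA\qquad(r\in R).
\]
A signature is a set of operation symbols $f:A_1,\dots,A_n\to A$; a constant has sort
$I\to A$. The terms are those of the linear $\lambda$-calculus with $I$, $\otimes$
and $\lolli$ over the signature, together with promotion, dereliction, discarding and
copying:
\[
\frac{\Gamma_i\rhd v_i:\bang{rs_i}A_i\qquad
x_1:\bang{s_1}A_1,\dots,x_n:\bang{s_n}A_n\rhd w:B}
{\Gamma_1,\dots,\Gamma_n\rhd\prog{pr}_{(r,\vec s)}\,\vec v\ \prog{fr}\ \vec x.\,w:\bang rB}
\qquad
\frac{\Gamma\rhd v:\bang1A}{\Gamma\rhd\prog{dr}\,v:A}
\]
\[
\frac{\Gamma\rhd v:\bang0A\qquad\Delta\rhd w:B}{\Gamma,\Delta\rhd\prog{ds}\,v.\,w:B}
\qquad
\frac{\Gamma\rhd v:\bang{r+s}A\qquad\Delta,x:\bang rA,y:\bang sA\rhd w:B}
{\Gamma,\Delta\rhd\prog{cp}_{(r,s)}\,v\ \prog{to}\ x,y.\,w:B}
\]
Contexts in a conclusion may be interleaved. We write $\bang rv$ for the promotion of
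a closed term. The \emph{schema} is the list of equations in~\cite[Fig.~2]{DN23},
which we use only through Theorem~\ref{thm:quoted}.

\subsection{The interpretation}

Let $\C$ be an autonomous (symmetric monoidal closed) category. A \emph{graded
exponential comonad} on $\C$ consists of symmetric lax monoidal endofunctors
$(D_r,\phi)$ and monoidal natural transformations
\[
\epsilon:D_1\to\mathrm{Id},\qquad\delta^{r,s}:D_{rs}\to D_rD_s,\qquad
e:D_0\to I,\qquad d^{r,s}:D_{r+s}\to D_r\otimes D_s .
\]
The pair $(d,e)$ must be coassociative, counital and cocommutative, and
\begin{align}
&\epsilon_{D_r}\circ\delta^{1,r}=\id=D_r\epsilon\circ\delta^{r,1},\label{c1}\\
&\delta^{r,s}_{D_p}\circ\delta^{rs,p}=D_r\delta^{s,p}\circ\delta^{r,sp},\label{c2}\\
&D_re\circ\delta^{r,0}=\phi\circ e,\qquad e_{D_r}\circ\delta^{0,r}=e,\label{c3}\\
&d^{r,s}_{D_p}\circ\delta^{r+s,p}=(\delta^{r,p}\otimes\delta^{s,p})\circ d^{rp,sp},\label{c4}\\
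&D_rd^{s,p}\circ\delta^{r,s+p}=\phi\circ(\delta^{r,s}\otimes\delta^{r,p})\circ d^{rs,rp}.\label{c5}
\end{align}
An interpretation of the ground types and operation symbols extends to all types, with
$\sem{\bang rA}=D_r\sem A$, and to all terms~\cite[Fig.~3]{DN23}. The morphism
$\sem v$ is built by composition, $\otimes$, currying and the functors $D_r$. The
ingredients are the interpreted operation symbols, the structural isomorphisms,
$\app$, $\epsilon$, $\delta$, $e$, $d$ and $\phi$. Only promotion applies $D_r$ to
the denotation of a subterm, namely its body.

\begin{theorem}[{\cite[\S2.2, and the construction in \S3.2]{DN23}}]\label{thm:quoted}
Every interpretation satisfies the schema, and interprets substitution and exchange
by composition. Conversely, take the types as objects and the terms $x:A\rhd v:B$
modulo the schema as morphisms. This is an autonomous category with a graded
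exponential comonad. Its composition is substitution, and its other operations are
given by the term formers. In it, a term denotes its own class once its context is
packed into one variable of tensor type.
\end{theorem}

Let $(\V,\otimes,k)$ be a commutative unital quantale with $k\ne\bot$. A \emph{scalar
multiplication} is a map $\smu:R\times\V\to\V$ such that each $r\smu-$ is monotone and
$k\le r\smu k$. A \emph{$\V$-category} is a set with a $\V$-valued function $a$ such
that $k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. Our $\V$-categories are
separated: $k\le a(x,y)$ and $k\le a(y,x)$ imply $x=y$. A \emph{$\V$-functor} is a map
with $a(x,y)\le a(fx,fy)$. Everything below has a \emph{symmetric} version, in which
$a(x,y)=a(y,x)$ is required throughout, and the proofs cover both versions. The
metric quantale is $([0,\infty],\ge,+,0)$. We always use it symmetrically, so its
$\V$-categories are extended metric spaces.

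\begin{definition}\label{def:model}
A \emph{theory} $\T$ is a signature with a set of axioms $\Gamma\rhd v=_qw:A$, where
$q\in\V$. A \emph{model} of $\T$ is an interpretation in an autonomous category with a
graded exponential comonad, subject to the following conditions. The hom-sets are
$\V$-categories, currying is an isometry, and
\begin{gather*}
a(f,f')\otimes a(g,g')\le a(g\circ f,g'\circ f'),\qquad
a(f,f')\otimes a(g,g')\le a(f\otimes g,f'\otimes g'),\\
r\smu a(f,g)\le a(D_rf,D_rg).
\end{gather*}
Each axiom $v=_qw$ is \emph{satisfied}, meaning that $q\le a(\sem v,\sem w)$.
\end{definition}

Whenever we speak of standard models we assume that $\V$ is integral ($k=\top$) and is
an $R$-semimodule:
\begin{gather*}
1\smu q=q,\qquad(rs)\smu q=r\smu(s\smu q),\qquad0\smu q=k=r\smu k,\\
(r+s)\smu q=(r\smu q)\otimes(s\smu q),\qquad
r\smu(p\otimes q)=(r\smu p)\otimes(r\smu q).
\end{gather*}
The $\V$-categories and $\V$-functors then form an autonomous category. The tensor is
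the Cartesian product with the product of the two distances. The object $A\lolli B$
consists of \emph{all} $\V$-functors, with $a(f,g)=\bigwedge_xa(fx,gx)$. The
\emph{dilation} $\Dil_rA$ is the separated quotient of $(A,r\smu a)$, and we write
$[x]$ for its elements. Put
\[
\epsilon[x]=x,\quad\delta[x]=[[x]],\quad e[x]=\ast,\quad d[x]=([x],[x]),\quad
\phi([x],[y])=[(x,y)],\quad\phi(\ast)=[\ast].
\]
These maps preserve distances by the semimodule laws, and all required diagrams commute
on representatives. The inequality for $\Dil_r$ in Definition~\ref{def:model} follows
from monotonicity. Note that $\epsilon$ and $\delta$ are invertible.

\begin{definition}
A \emph{standard model} is a model in this category, with $D_r=\Dil_r$. A grade $r$ is
\emph{strict} if $r\smu\bot=\bot$.
\end{definition}

Strict grades are closed under sums and products. They include $1$ and every invertible
grade, and they exclude $0$.

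\begin{example}
Every integral $\V$ is an $\Nat$-semimodule with $n\smu q=q^{\otimes n}$. The metric
quantale is a $\Qp$-semimodule under multiplication, with $0\cdot\infty=0$. In both
cases every non-zero grade is strict. For the metric quantale and $R=\Nat$ we recover
the category of metric spaces with dilations used in~\cite[\S5.1]{DN23}.
\end{example}

\section{Completeness of the $\V$-equational system}\label{sec:compl}

\subsection{The system over an arbitrary quantale}

The \emph{theorems} of $\T$ are generated from its axioms and from the equations of the
schema, read as $=_k$ in both directions. The rules are
\[
\frac{}{v=_kv}\qquad
\frac{v=_pv'\quad v'=_qv''}{v=_{p\otimes q}v''}\qquad
\frac{v=_qw\quad p\le q}{v=_pw}\qquad
\frac{v=_{q_j}w\ \ (j\in J)}{v=_{\bigvee_jq_j}w}\,(\mathbf{sup}),
\]
permutation of contexts, and compatibility with substitution and with each term former.
In a compatibility rule the labels of the premisses are multiplied, except that the
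label $q$ for the body of a promotion $\prog{pr}_{(r,\vec s)}$ contributes $r\smu q$.
The symmetric version also has the symmetry rule.

\begin{remark}\label{rem:same}
The system in~\cite{DN23} has finite joins and an Archimedean rule in place of
$(\mathbf{sup})$. The latter infers $v=_qw$ from all $v=_pw$ with $p\ll q$. There $\V$
is continuous and integral, each $r\smu-$ preserves directed joins, and labels lie in a
basis $B$ closed under the operations used by the rules. In that setting the two
systems have the same $B$-labelled theorems. Indeed, both replaced rules are instances
of $(\mathbf{sup})$. Conversely, the labels derivable for $v,w$ in~\cite{DN23} form a
directed set, and by the Archimedean rule they include every $q\in B$ below their join
$\rho(v,w)$. The relation $q\le\rho(v,w)$ is closed under our rules, because $\otimes$
and $r\smu-$ preserve directed joins. So Theorem~\ref{thm:main} below applies to the
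original system as well.
\end{remark}

\begin{theorem}[Soundness and completeness]\label{thm:general}
Let $\V$ be any commutative unital quantale with a scalar multiplication, and let $\T$
be any theory. Every model satisfies all theorems of $\T$. There is a model $\C_\T$,
whose objects are the types, that satisfies only the theorems.
\end{theorem}
\begin{proof}
Soundness is by induction on derivations. The schema is covered by
Theorem~\ref{thm:quoted}. The four displayed rules hold because hom-sets are
$\V$-categories. The remaining rules follow from the inequalities of
Definition~\ref{def:model} and the way in which $\sem-$ is built, using monotonicity
of $r\smu-$ for promotion.

For completeness, let $\rho(v,w)$ be the join of all $q$ such that $v=_qw$ is a theorem.
By $(\mathbf{sup})$ and weakening, $v=_qw$ is a theorem iff $q\le\rho(v,w)$. Since
$k\le r\smu k$, the relation ``$v=_kw$ and $w=_kv$ are theorems'' is a congruence
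containing the schema. Let $\C_\T$ be the quotient by this congruence of the category in
Theorem~\ref{thm:quoted}. Reflexivity and transitivity make its hom-sets
$\V$-categories under $\rho$. The rules for substitution, tensor and promotion give the
three inequalities of Definition~\ref{def:model}. Currying and the packing of a context
are bijections that are given in both directions by substitution and by term formers
other than promotion. They are therefore isometries. Hence
$a(\sem v,\sem w)=\rho(v,w)$ for all terms.
\end{proof}

Theorem~\ref{thm:general} covers non-continuous quantales, such as complete atomless
Boolean algebras. It also covers $n\smu q=q^{\otimes n}$ in every quantale. This action
need not preserve binary joins, contrary to what is stated in~\cite[\S4]{DN23}: among the
ideals of $\mathbb Z[x,y]$ we have $((x)+(y))^2\ne(x)^2+(y)^2$.

\subsection{Completeness for standard models}

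\begin{definition}\label{def:harrop}
\emph{Neutral types} $N$, \emph{goal types} $G$ and \emph{binders} $P$ are generated as
follows, where $r$ ranges over strict grades:
\[
N::=X\mid G\lolli N,\qquad
G::=X\mid I\mid G\otimes G\mid\bang rG\mid P\lolli G,\qquad
P::=N\mid\bang rN .
\]
A binder is \emph{linear} in the first case and \emph{graded} in the second. A judgement
or equation is \emph{Harrop} if its context consists of binders and its type is a goal
type. Its binders are those in its context and those used to generate its types.
\end{definition}

Thus hypotheses may have any order, and may take tensors and modal values as arguments,
but they must eventually return a ground value. All types built from ground types by
$A\lolli B$ and $\bang rA\lolli B$, with $r$ strict, are both neutral and goal types.
The types and grades occurring \emph{inside} a term are unrestricted.

\begin{definition}
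A theory is \emph{first-order} if its operation symbols have sorts
$G_1,\dots,G_n\to N$, its axioms have ground type, and each variable in the context of an
axiom has type $X$ or $\bang rX$ with $r$ strict. Its axioms are \emph{linear} if the
second form does not occur.
\end{definition}

Operation symbols of higher order are allowed, and may occur in the axioms. We write
$\T^+$ for the extension of $\T$ by operation symbols $A\to\bang1A$ and
$\bang r\bang sA\to\bang{rs}A$, for all $A,r,s$. The additional axioms make them
two-sided inverses of $\prog{dr}\,x$ and $\prog{pr}_{(r,[s])}\,x\ \prog{fr}\ y.\,y$,
which denote $\epsilon$ and $\delta^{r,s}$.

\begin{theorem}[Standard completeness]\label{thm:main}
Let $\T$ be a first-order theory.
\begin{enumerate}
\item[(a)] If the axioms of $\T$ are linear, there is a standard model of $\T$ that
satisfies a Harrop equation iff it is a theorem of $\T$.
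\item[(b)] If the signature of $\T$ involves no linear binder, there is a standard model
of $\T$ that satisfies a Harrop equation without linear binders iff it is a theorem of
$\T$.
\item[(c)] In all cases, there is a standard model of $\T$ that satisfies a Harrop
equation over the signature of $\T$ iff it is a theorem of $\T^+$. Here
Definition~\ref{def:harrop} may be enlarged by the clause $N::=\bang rN$ for invertible
$r$.
\end{enumerate}
In each case the same condition characterises validity in all standard models of $\T$.
\end{theorem}

For $R=\Qp$, induction shows that every type without $\otimes$, $I$ and grade $0$ is both
neutral and a goal type in the enlarged grammar. Part (c) therefore covers that entire
fragment.

\begin{proof}
Every standard model of $\T$ extends to a model of $\T^+$, so soundness gives one
direction. For the other, let $\C$ be $\C_\T$ in cases (a) and (b), and $\C_{\T^+}$ in
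case (c). Theorem~\ref{thm:rep} below yields a standard model $S$ with
$a(S(v),S(w))\le a(\sem v,\sem w)$ for the terms concerned. An equation satisfied by $S$
is thus satisfied by $\C$, and is a theorem by Theorem~\ref{thm:general}.
\end{proof}

\section{A canonical construction of standard models}\label{sec:constr}

Fix a first-order theory $\T$ and a model $\sem-$ of it in a category $\C$. We work in one
of the three cases of Theorem~\ref{thm:main}. In case (b) we use only graded binders. In
case (c) we assume that $\epsilon$ and $\delta$ are invertible in $\C$, and we fix one
parsing of each type in each of its roles in the enlarged grammar. We construct a
standard interpretation $S$, and write $S(A)$ and $S(v)$ for its values.

\subsection{Generalised elements}

For every type $A$ take a sequence of \emph{graded names} of type $A$. In case (a), and
only there, also take a sequence of \emph{linear names} of type $A$. Fix a total order on
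all names. A \emph{world} $u$ is a finite set $\dom u$ of names, with a grade $u(x)$ for
each graded name in it. Let $\ob u$ be the tensor product, in the fixed order, of the
objects $D_{u(x)}\sem A$ for its graded names $x:A$ and $\sem A$ for its linear names.

If $u$ and $u'$ share no linear name, $u+u'$ is their union, with grades added on shared
names. A world is \emph{promotable} if it has no linear name. In that case $ru$ has the
same names, with grades $r\,u(x)$. A promotable world is \emph{null} if all its grades are
$0$. There are morphisms
\[
\mathrm{sp}:\ob{u+u'}\to\ob u\otimes\ob{u'},\qquad
\mathrm{dg}:\ob{ru}\to D_r\ob u,\qquad o_z:\ob z\to I\quad(z\text{ null}).
\]
The first applies $d$ at shared names and then permutes factors. The second is
$\phi\circ\bigotimes_x\delta^{r,u(x)}$, and the third is $\bigotimes_xe$.

An \emph{element} of an object $C$ is a world $u$ together with a morphism
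$t:\ob u\to C$. In case (a) there is one further element $\err$, which has no world and is
not promotable. Write $\El(C)$ for the set of elements, and define
\[
ft=f\circ t,\qquad t\otimes t'=(t\otimes t')\circ\mathrm{sp},\qquad
\bang rt=D_rt\circ\mathrm{dg},\qquad t\cdot t'=\app(t\otimes t').
\]
Their worlds are $u$, $u+u'$, $ru$ and $u+u'$ respectively. The result is $\err$ if an
argument is $\err$ or if this world is undefined. Let $\ast=o_\emptyset\in\El(I)$. A
linear name $x$ gives the element $\id$ in the world $\{x\}$. A graded name gives the
element $\epsilon$ in the world $\{x\mapsto1\}$. We denote either element by $x$.

\begin{lemma}\label{lem:laws}
We have $(f\otimes g)(t\otimes t')=ft\otimes gt'$. The associator, symmetry and unitors
act on tensors of elements and $\ast$ as they do on tuples. For promotable $t,t'$, with
$t$ in world $u$, and for null $z,z'$, we have, suppressing unitors,
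\begin{align*}
D_rf(\bang rt)&=\bang r(ft), & \epsilon(\bang1t)&=t, & \delta(\bang{rs}t)&=\bang r\bang st,\\
\phi(\bang rt\otimes\bang rt')&=\bang r(t\otimes t'), & \phi(\ast)&=\bang r\ast, &
d(\bang{r+s}t)&=\bang rt\otimes\bang st,\\
e(\bang0t)&=o_{0u}, & \bang ro_z&=\phi(o_{rz}), & o_z\otimes o_{z'}&=o_{z+z'}.
\end{align*}
\end{lemma}
\begin{proof}
In each law the two sides are both $\err$, or have the same world by the semiring axioms.
The laws involving $f$ are functoriality, and $\phi(\ast)=\bang r\ast$ holds by definition.
For the others, naturality reduces us to elements whose morphisms are identities. The
functors $D_r$ are symmetric monoidal and $\epsilon,\delta,e,d$ are monoidal, so each law
then splits into one equation for each name. For the structural isomorphisms and for
$o_z\otimes o_{z'}$ these are the comonoid laws. For $\epsilon$, $\delta$ and $d$ they are
\eqref{c1}, \eqref{c2} and \eqref{c4}. For binary $\phi$ we get \eqref{c5} at a shared name
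and an identity at any other name. For $e$ and $\bang ro_z$ we get \eqref{c3}.
\end{proof}

Write $t\wk t'$, and call $t'$ a \emph{weakening} of $t$, if $t'=o_z\otimes t$ for a null
world $z$. Call an element \emph{reduced} if all grades in its world are strict, or if it is
$\err$. Let $\Red(C)$ be the set of reduced elements. For two elements in the same world,
let $a(t,t')$ be their distance in $\C$. Put $a(\err,\err)=k$, and $a(t,t')=\bot$ in all
other cases. This makes $\Red(C)$ a $\V$-category.

\begin{lemma}\label{lem:ops}
\leavevmode
\begin{enumerate}
\item[(i)] The relation $\wk$ is a preorder, and the operations on elements are monotone.
The weakenings of $t$ have the worlds obtained from that of $t$ by adding names of grade
$0$, and there is exactly one in each such world. The element $\err$ is comparable only
with itself. If $t\wk t'$ and $t'$ is reduced, then $t=t'$.
\item[(ii)] The operations $t\mapsto ft$ and $(t,t')\mapsto t\otimes t'$ are $\V$-functors
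on reduced elements. For strict $r$, the operation $\bang r$ preserves reduced elements
and $r\smu a(t,t')\le a(\bang rt,\bang rt')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the counit law, $o_z\otimes t$ is $t$ precomposed with $e$ at the names of $z$ that
are not already in the world of $t$. This gives everything except monotonicity, which
follows from Lemma~\ref{lem:laws}. In particular
$\bang r(o_z\otimes t)=o_{rz}\otimes\bang rt$.

(ii) Strict grades are closed under sums and products, so reduced elements are preserved.
If the arguments being compared do not have the same worlds, the left side of the required
inequality is $\bot$; for $\bang r$ this uses strictness. Otherwise either both results
are $\err$, and are at distance $k=\top$, or the inequality follows from
Definition~\ref{def:model}.
\end{proof}

To each binder $P$ we associate a sequence of \emph{$P$-names}, and to each $P$-name $x$
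an element $\hat x\in\Red\sem P$, whose world we write $|x|$.
\begin{itemize}
\item If $P=\bang rN$, use the graded names of type $N$ and put $\hat x=\bang rx$.
\item If $P=N$, use the names of type $N$ that are linear in case (a) and graded in case
(c). Put $\hat x=x$.
\end{itemize}
The morphism underlying $\hat x$ is invertible: it is the identity, by \eqref{c1} or by
definition, or it is $\epsilon$ in case (c).

\begin{lemma}\label{lem:abs}
Let $x\notin\dom u$ be a $P$-name. Then $t\mapsto t\cdot\hat x$ is an isometric bijection
from the elements of $\sem{P\lolli A}$ in world $u$ to those of $\sem A$ in world $u+|x|$.
Write $\Lambda x$ for its inverse. If $t$ has world $u$, $t'$ has world $u'+|x|$ with
$x\notin\dom u'$, and $t'\wk t\cdot\hat x$, then $\Lambda x.\,t'\wk t$.
\end{lemma}
\begin{proof}
The map is uncurrying followed by composition with an isomorphism. For the last claim, $u$
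extends $u'$ by names of grade $0$. Let $t''$ be the weakening of $\Lambda x.\,t'$ to $u$.
Then $t''\cdot\hat x$ and $t\cdot\hat x$ are weakenings of $t'$ in the same world. They are
therefore equal, and $t''=t$.
\end{proof}

\subsection{Reflection and reification}

Interpret each ground type by $S(X)=\Red\sem X$. This determines $S(A)$ for all types. By
simultaneous induction we define \emph{reflection} $\up:\Red\sem N\to S(N)$ and
\emph{reification} $\dn:S(G)\to\Red\sem G$. At ground types both are the identity. At other
types, put
\[
(\up t)(b)=\up(t\cdot\dn b),\qquad\dn\ast=\ast,\qquad
\dn(b,c)=\dn b\otimes\dn c,\qquad\dn[b]=\bang r\dn b .
\]
In case (c) we must also reflect at $\bang rN$ when $r$ has an inverse $s$. There we put
\[
\up t=[\,\up t^\flat\,],\qquad\text{where}\quad
t^\flat=\epsilon\,(\delta^{s,r})^{-1}\,\bang st .
\]

It remains to reify at $P\lolli G$. For a $P$-name $x$ let $\check x\in S(P)$ be $\up x$ if
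$P=N$, and $[\up x]$ if $P=\bang rN$. For $f\in S(P\lolli G)$ put
\[
f_x=\dn\big(f(\check x)\big)\in\Red\sem G .
\]
Say that $f$ has \emph{support} $u$ if $f_x$ has world $u+|x|$ for every $P$-name
$x\notin\dom u$. A support is unique if it exists, as one sees by taking $x$ outside two
candidates. Define
\[
\dn f=\Lambda x.\,f_x\quad\text{if $f$ has support $u$ and $x$ is the first $P$-name outside
$\dom u$.}
\]
If $f$ has no support, let $\dn f$ be a fixed default. The default is $\err$ in case (a),
and the first graded name of type $P\lolli G$ otherwise.

\begin{lemma}\label{lem:nonexp}
The maps $\up$ and $\dn$ are well-defined $\V$-functors.
\end{lemma}
\begin{proof}
We argue by induction. By Lemma~\ref{lem:ops}(ii), $(t,b)\mapsto\up(t\cdot\dn b)$ is a
$\V$-functor, and reflection at $G\lolli N$ is its curried form. The same lemma handles
$\otimes$. It also gives $r\smu a(b,c)\le a(\bang r\dn b,\bang r\dn c)$, so reification at
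$\bang rG$ is a $\V$-functor on the separated quotient. At $\bang rN$ we have
$a(t,t')=r\smu(s\smu a(t,t'))\le r\smu a(t^\flat,t'^\flat)$, as required.

Finally take $f,g\in S(P\lolli G)$. We may assume $a(f,g)\ne\bot$. For every $P$-name $x$ we
have $a(f,g)\le a(f_x,g_x)$. Hence $f_x$ and $g_x$ have the same world, or both are $\err$.
It follows that $f$ and $g$ have the same support, or that neither has one. In the first
case the same name $x$ is chosen for both, and $a(\dn f,\dn g)=a(f_x,g_x)$ by
Lemma~\ref{lem:abs}. In the second case $a(\dn f,\dn g)=k$.
\end{proof}

We can now interpret an operation symbol $f:G_1,\dots,G_n\to N$ by the $\V$-functor
\begin{equation}\label{eq:ops}
S(f)(b_1,\dots,b_n)=\up\big(\sem f(\dn b_1\otimes\dots\otimes\dn b_n)\big).
\end{equation}

\subsection{A logical relation}

For \emph{every} type $A$, define a relation $\sim$ between $S(A)$ and $\El\sem A$:
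\[
\begin{array}{lll}
X,\ I: & b\sim t & \text{iff } b\wk t,\\[2pt]
A\otimes B: & (b_1,b_2)\sim t & \text{iff } t_1\otimes t_2\wk t\text{ for some }
t_1,t_2\text{ with }b_1\sim t_1,\ b_2\sim t_2,\\[2pt]
\bang rA: & c\sim t & \text{iff } c=[b]\text{ and }\bang rt_1\wk t\text{ for some }
b\sim t_1\text{ with }t_1\text{ promotable},\\[2pt]
A\lolli B: & f\sim t & \text{iff } f(b)\sim t\cdot t'\text{ whenever }b\sim t'.
\end{array}
\]
By induction, $b\sim t\wk t'$ implies $b\sim t'$.

\begin{lemma}\label{lem:key}
At neutral types, $\up t\sim t$ for all reduced $t$. At goal types, $b\sim t$ implies
$\dn b\wk t$.
\end{lemma}
\begin{proof}
We use simultaneous induction. Ground types and $I$ are immediate. Reification at $\otimes$
and $\bang r$ follows from monotonicity. For reflection at $G\lolli N$, let $b\sim t'$. Then
$\dn b\wk t'$, so $(\up t)(b)\sim t\cdot\dn b\wk t\cdot t'$.

For reflection at $\bang rN$ in case (c), it suffices to show $\bang rt^\flat=t$. Since
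$\epsilon$ is invertible, Lemma~\ref{lem:laws} and \eqref{c1} give
$\bang1t=\delta^{1,r}t$. By Lemma~\ref{lem:laws}, \eqref{c2} and \eqref{c1},
\[
\bang rt^\flat
=D_r\epsilon\;D_r(\delta^{s,r})^{-1}\,\delta^{r,s}_{D_r}\,\delta^{1,r}\,t
=D_r\epsilon\;\delta^{r,1}\,t=t .
\]

Now let $f\sim t$ at $P\lolli G$. By induction $\check x\sim\hat x$ for every $P$-name $x$.
Thus $f(\check x)\sim t\cdot\hat x$, and by induction again
\begin{equation}\label{eq:fx}
f_x\wk t\cdot\hat x .
\end{equation}
If $t=\err$, then every $f_x$ is $\err$. So $f$ has no support and $\dn f=\err$.

Otherwise let $u$ be the world of $t$, and let $u^\circ$ be $u$ with its names of grade $0$
deleted. Take a $P$-name $y\notin\dom u$. The element $f_y$ is reduced and $|y|$ has no
grade $0$, so by \eqref{eq:fx} the world of $f_y$ is $u^\circ+|y|$. By Lemma~\ref{lem:abs},
the element $t_0=\Lambda y.\,f_y$ has world $u^\circ$ and satisfies $t_0\wk t$.

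Next take any $P$-name $x\notin\dom u^\circ$. It is absent from $u$ or has grade $0$ there.
Let $t^x$ be the weakening of $t_0$ to the world $u$ with $x$ deleted, so that $t^x\wk t$.
The elements $t^x\cdot\hat x\wk t\cdot\hat x$ have the same world and are therefore equal.
So $f_x\wk t^x\cdot\hat x$ by \eqref{eq:fx}. As before, $f_x$ has world $u^\circ+|x|$ and
$\Lambda x.\,f_x\wk t^x\wk t$. This shows that $f$ has support $u^\circ$ and that
$\dn f\wk t$.
\end{proof}

\begin{lemma}\label{lem:fund}
Let $\Gamma\rhd v:A$ be any term over the signature of $\T$, and read $\Gamma$ as the tensor
of its types. If $b\sim t$ at $\Gamma$, then $S(v)(b)\sim\sem v\,t$.
\end{lemma}
\begin{proof}
Call a pair $(g,h)$, consisting of a $\V$-functor $S(A)\to S(B)$ and a morphism
$\sem A\to\sem B$, \emph{logical} if $b\sim t$ implies $g(b)\sim ht$. The two denotations of
$v$ are built in the same way, so it suffices to check each ingredient. By monotonicity and
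upward closure, at a domain $A\otimes B$, $\bang rA$ or $I$ we need only consider $t$ of the
form $t_1\otimes t_2$, $\bang rt_1$ or $\ast$.

Logical pairs are clearly closed under composition. They are closed under $\otimes$ and
$D_r$ by the two functoriality laws of Lemma~\ref{lem:laws}. They are closed under currying
because the curried morphism $\overline h$ satisfies
$(\overline h\,t)\cdot t'=h(t\otimes t')$. Application is logical by definition, and the
structural isomorphisms are logical by Lemma~\ref{lem:laws}.

For $b\sim t$ and $b'\sim t'$, with $t,t'$ promotable, the same lemma gives
\begin{gather*}
b\sim t=\epsilon(\bang1t),\qquad[[b]]\sim\bang r\bang st=\delta(\bang{rs}t),\qquad
([b],[b])\sim\bang rt\otimes\bang st=d(\bang{r+s}t),\\
\ast\sim o_{0u}=e(\bang0t),\qquad
[(b,b')]\sim\bang r(t\otimes t')=\phi(\bang rt\otimes\bang rt'),\qquad
[\ast]\sim\bang r\ast=\phi(\ast).
\end{gather*}
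Lastly let $f$ be an operation symbol and let $b_i\sim t_i$. By \eqref{eq:ops} and
Lemma~\ref{lem:key},
$S(f)(\vec b)\sim\sem f(\dn b_1\otimes\dots\otimes\dn b_n)\wk\sem f(t_1\otimes\dots\otimes t_n)$.
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
The interpretation $S$ is a standard model of $\T$. Moreover
$a(S(v),S(w))\le a(\sem v,\sem w)$ for all Harrop terms $\Gamma\rhd v,w:G$, without linear
binders in case (b).
\end{theorem}
\begin{proof}
Let $\Gamma\rhd v=_qw:Y$ be an axiom, and let $b=(b_1,\dots,b_n)\in S(\Gamma)$. If the $i$-th
variable has ground type, then $b_i$ is a reduced element related to itself. If it has type
$\bang rX$, then we are not in case (a), so every element is promotable. In that case
$b_i=[t_i]\sim\bang rt_i$ for some reduced $t_i$. Taking the tensor product, we obtain a
\emph{reduced} $t$ with $b\sim t$. Lemma~\ref{lem:fund} gives $S(v)(b)\wk\sem v\,t$. The right
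side is reduced, so this is an equality, and likewise for $w$. Hence
\[
q\le a(\sem v,\sem w)\le a(\sem v\,t,\sem w\,t)=a(S(v)(b),S(w)(b))
\]
for all $b$, and $S$ satisfies the axiom.

For the inequality, $\lambda$-abstraction preserves distances in both models, so we may assume
that $v$ and $w$ are closed terms of a goal type. Lemmas~\ref{lem:fund} and~\ref{lem:key} give
$\dn(S(v)(\ast))\wk\sem v$, where $\sem v$ is viewed as an element in the empty world. This is
again an equality, and likewise for $w$. Since $\dn$ is a $\V$-functor, the inequality follows.
\end{proof}

\section{The limits of standard completeness}\label{sec:limits}

In this section $\V$ is the metric quantale. We first show that the system itself is incomplete
outside the cases of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:counter}
Let $R=\Nat$. In the empty theory there are underivable equations that hold in all standard
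models and whose only non-Harrop hypotheses have type $X\lolli I$. The same is true for
$\bang2(X\otimes X)$ and for $\bang2\bang2X$. Also, Theorem~\ref{thm:main}(c) fails if $\T^+$
is replaced by $\T$.
\end{proposition}
\begin{proof}
By~\cite[\S5.2]{DN23}, Banach spaces with the projective tensor form a model in which $D_nV$ is
the space of symmetric tensors in $V^{\otimes n}$, $\epsilon$ is the identity, and $d$ is the
inclusion. Interpret $X$ there as $\mathbb R^2$, with basis $e_1,e_2$.

For $f,g:X\lolli I$ and $x,y:X$, the terms $f\,x\ \prog{to}\ {\ast}.\ g\,y$ and
$f\,y\ \prog{to}\ {\ast}.\ g\,x$ agree in standard models, where $I$ is a point. In Banach spaces
they denote $f(x)g(y)$ and $f(y)g(x)$, which differ in general.

From $z:\bang2(X\otimes X)$ or $z:\bang2\bang2X$, copying and dereliction produce two pairs
$x\otimes y$ and $x'\otimes y'$. The terms that return $x\otimes y\otimes x'\otimes y'$ and
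$x\otimes y'\otimes x'\otimes y$ agree in standard models, where $y=y'$. In Banach spaces they
differ at $z=\omega\otimes\omega$, where $\omega=e_1\otimes e_1+e_2\otimes e_2$.

For the last claim, take $f:X\to X$ with the axiom
$x:\bang1X\rhd f(\prog{dr}\,x)=_0\prog{dr}\,x$. Standard models satisfy $y:X\rhd f(y)=_0y$. Now
consider metric spaces with an isometric involution, and equivariant non-expansive maps. The tensor
is as before, and the internal hom consists of all non-expansive maps under conjugation. Let $D_r$
be the dilation of the subspace of fixed points. Taking fixed points commutes with tensors, so the
structure maps of \S\ref{sec:calc} make this a model. Let $X$ be two points exchanged by the
involution, and let $f$ exchange them too. The axiom holds because $D_1X$ is empty, but $f$ is not
the identity.
\end{proof}

One might hope to repair such failures by adding rules, as we did with $\T^+$, and so reach all
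theories. This is impossible.

\begin{theorem}\label{thm:nogo}
Let $R$ be $\Qp$ or $\Nat$. From a sentence $\varphi$ of second-order arithmetic one can compute a
finite theory $\T_\varphi$ such that $\prog0=_0\prog s(\prog0)$ holds in all standard models of
$\T_\varphi$ iff $\varphi$ is false. For $R=\Qp$, the theory fails to be first-order only because its
axioms have variables of type $X\lolli X\lolli X$ and $\bang n(X\lolli X)$.
\end{theorem}

By Tarski's theorem, standard validity for finite theories is therefore not definable in second-order
arithmetic. The least set closed under an arithmetical closure condition is $\Pi^1_1$. So no system
given by such a condition is sound and complete for standard models, even if it has rules with
infinitely many premisses, like the Archimedean rule.

\begin{proof}
We use one ground type $X$, a constant $\prog0$, and operations introduced as we go.

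\emph{Step 1: non-linear equations.} Take $p:X,X\to X$ with the axioms
\[
p(x,\prog0)=_0x,\qquad g\,p(x,y)\,p(x',y')=_0g\,p(x,y')\,p(x',y),
\]
where $g:X\lolli X\lolli X$ is a variable. Taking $g$ to be a projection shows that in a standard model
these axioms force $p(x,y)=x$. Conversely, the first projection satisfies them. For expressions $t,t'$
of type $X$ that need not be linear, write $t\approx t'$ for the axiom $p(t,t')=_0p(t',t)$. A variable
occurs the same number $n$ of times on each side. We give it type $\bang nA$, and copy and derelict it
accordingly. In standard models this axiom says just that $t=t'$.

\emph{Step 2: discreteness.} For $R=\Qp$ take $h:\bang{1/2}X\to X$ with the axiom $h(x)\approx x$, in
which $x$ has grade $3/2$. For $R=\Nat$ take $h:X\to\bang2X$, with an axiom saying that $p$ applied to
the two copies of $h(x)$ is $\approx x$. In either case $h$ is the identity on points. It is
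non-expansive iff all distances in $X$ are $0$ or $\infty$. Once this holds, all types used below are
discrete, and all functions between them are non-expansive.

\emph{Step 3: the natural numbers.} Add successor $\prog s$, predecessor, addition, multiplication and
truncated subtraction, with their recursion equations. These include $\prog{pred}(\prog0)\approx\prog0$
and $\prog{pred}(\prog s(x))\approx x$. Add $\prog{dif}:X,X\to X$ and
$\prog{rec}:(\bang2X\lolli X),X,X\to X$ with the axioms
\[
\prog{dif}(x,x)\approx\prog0,\qquad
\prog{rec}\big(\lambda y.\,\prog{dif}(f\,y,f\,\prog s(y)),\ f\,\prog0,\ x\big)\approx f\,x ,
\]
where $f$ is a function variable. The discrete space $\Nat$ is a model. To see this, let $\prog{dif}(m,n)$
be $0$ if $m=n$ and $n+1$ otherwise, and let $\prog{rec}$ rebuild a sequence from its first term and this
record of changes.

Conversely, take a standard model with $\prog0\ne\prog s(\prog0)$. Applying $\prog{pred}$ shows that the
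numerals are distinct, and that $y$ is a numeral iff $\prog s(y)$ is. Let $f$ send numerals to $\prog0$ and
all other points to $\prog s(\prog0)$. Then $f\circ\prog s=f$ and $f(\prog0)=\prog0$. So $f$ and the constant
function $\prog0$ supply the same arguments to $\prog{rec}$, and the last axiom makes them equal. Hence
$X=\Nat$, with its usual arithmetic.

\emph{Step 4: the sentence.} Write $\varphi$ with quantifiers over numbers and unary functions, and
Skolemise it. Truncated subtraction turns the quantifier-free matrix into one equation. We obtain an
equivalent sentence $\exists\vec F\,\forall\vec f\,\forall\vec x\ t=0$, where each $F_j$ maps finitely many
functions and numbers to a number. Add the $F_j$ as operation symbols, and add the axiom $t\approx\prog0$.
By Step 3, the resulting theory has a standard model with $\prog0\ne\prog s(\prog0)$ iff $\varphi$ is true.
\end{proof}

\section{Applications to timed and probabilistic computation}\label{sec:appl}

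\subsection{Timed computation}

Take the metric quantale and $R=\Nat$. The theory of wait calls~\cite{DN22,DN23} has the axioms
\[
\prog{wait}_0(x)=_0x,\qquad\prog{wait}_n(\prog{wait}_m(x))=_0\prog{wait}_{n+m}(x),\qquad
\prog{wait}_n(x)=_{|n-m|}\prog{wait}_m(x).
\]
It is shown in~\cite[\S5.1]{DN23} that every metric space $M$ gives a standard model $S_M$, with
$S_M(X)=\Nat\otimes M$ and $\prog{wait}_n(i,b)=(i+n,b)$. We can now answer the question raised in the
introduction.

\begin{corollary}
There is a countable metric space $M$ such that $S_M$ satisfies a Harrop equation iff it is a theorem of the
theory of wait calls.
\end{corollary}
\begin{proof}
The theory is first-order with linear axioms. Let $S$ be the model from Theorem~\ref{thm:main}(a), and let
$M=S(X)$. This space is countable, since there are countably many worlds and terms. By the axioms,
$\pi(i,b)=\prog{wait}_i(b)$ is a non-expansive homomorphism $\Nat\otimes M\to M$. It has the non-expansive
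section $\iota(b)=(0,b)$.

Extend $\pi$ and $\iota$ to all types. Do so componentwise at $I$, $\otimes$ and $\bang r$, and at function
types by $\pi(f)=\pi\circ f\circ\iota$ and $\iota(f)=\iota\circ f\circ\pi$. Let $\asymp$ be the logical
relation between $S_M$ and $S$ that is the graph of $\pi$ at $X$. It is componentwise at $I$, $\otimes$ and
$\bang r$, and relates functions that send related arguments to related results. Simultaneous induction on
types shows that $\iota(b)\asymp b$, and that $b'\asymp b$ implies $\pi(b')=b$.

Since $\pi$ is a homomorphism, induction on terms gives $S_M(v)\asymp S(v)$ for closed $v$. Thus
$\pi(S_M(v))=S(v)$. As $\pi$ is non-expansive, every equation satisfied by $S_M$ is satisfied by $S$. The
converse direction of the statement is soundness.
\end{proof}

\subsection{Probabilistic computation}

Take the metric quantale and $R=\Qp$. For rational $0<p<1$, probabilistic choice has the sort
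$+_p:\bang pX,\bang{1-p}X\to X$. This sort expresses the interpolation law for barycentric algebras
from~\cite{MPP16}. Omitting promotions, copies and derelictions, the axioms are
\[
x+_px=_0x,\qquad x+_py=_0y+_{1-p}x,\qquad
(x+_py)+_qz=_0x+_{pq}\big(y+_{\frac{q-pq}{1-pq}}z\big).
\]
Each variable has the same non-zero grade on both sides, so the theory is first-order. It remains so if we
add constants and bounds on their distances. Although the first axiom duplicates a variable,
Theorem~\ref{thm:main}(b) applies. One metric barycentric algebra, with its full hierarchy of Lipschitz
functionals, therefore refutes every underivable Harrop bound without linear binders. By part (c), $\T^+$ is
complete for the standard semantics at all types free of $\otimes$, $I$ and grade $0$.

\section{Conclusions and future work}

The $\V$-equational system of graded $\lambda$-calculus is complete for categorical models over every
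commutative quantale. For first-order theories and Harrop types it is complete for a single standard model,
up to explicit isomorphisms when linear and graded variables are mixed. For arbitrary finite theories, no
effective system is complete for the standard semantics.

Two cases remain open. First, Proposition~\ref{prop:counter} shows that the present system is incomplete for
hypotheses that return tensors. We do not know whether some other effective system is complete for them when
the axioms are first-order. Second, we excluded grade $0$ from the types of equations, although not from
terms. A variable of type $\bang0X$ records only that $X$ is inhabited, which raises the problem of empty
types studied in~\cite{MMMS}. It would also be interesting to allow subsumption of grades, as in~\cite{RP10}.
Lemma~\ref{lem:nonexp} depends on exact usage, so this would need a different argument.

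\end{document}
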